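\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}

\newcommand{\qed}{\hfill $\Box$}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\J{{\mathcal J}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Cluster modular groups of the periodic discrete Toda lattice\\ and of dimer models on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All sequences of seed mutations that reproduce the quiver of the periodic discrete Toda lattice are determined, for every period $N\geq2$.
Up to a rotation of the quiver, each of them is a power of the Toda time evolution, and the cluster modular group is $W(A^{(1)}_1)\rtimes\Z/2N\Z$.
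The cluster variables of degree one are exactly the tau functions of the lattice.
The proof assigns to every cluster variable an effective divisor on the Jacobian of the spectral curve.
It extends to all minimal dimer models on the torus whose spectral curve has positive genus: the full cluster modular group has a free abelian subgroup of finite index which acts by additions on the Jacobian.
\end{abstract}

\section{Introduction}
Many discrete integrable systems can be written as sequences of mutations in the cluster algebras of Fomin and Zelevinsky \cite{FZ02}.
Nobe \cite{Nobe16} related the mutations of type $A^{(1)}_1$ to the periodic discrete Toda lattice and thereby interpreted them as a limit of additions on the spectral curve.
His theorem requires the period to be $2$ and one of the Toda variables to vanish, so that the curve degenerates to a conic.
The link has two directions: the time evolution is a sequence of mutations, and every sequence of mutations reproducing the quiver comes from the time evolution.
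In rank 2 the second direction follows from the first, because the exchange graph is a line.
In this paper we prove the second direction for every period and without degeneration.

The first direction is already known in that generality.
Inoue, Lam and Pylyavskyy described generalized discrete Toda lattices by geometric $R$-matrices \cite{ILP16} and realized these by mutations \cite{ILP19}; see \cite{GS18,IIO19,MOT23} for the resulting Weyl group actions.
The Toda lattice is also one of the integrable systems which Goncharov and Kenyon \cite{GK13} attach to bipartite graphs on the torus.
For these, George and Inchiostro \cite{GI19} computed the group generated by mutations at quadrilateral faces, proving a conjecture of Fock and Marshakov \cite{FM14}, and George and Ramassamy \cite{GR22} added the geometric $R$-matrices.
These results describe groups generated by prescribed moves.
A general mutation leaves the class of graphs on the torus, and they do not say whether it can lead to further symmetries.
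For spectral curves of genus one, Mizuno \cite{Mizuno26} recently determined the full group, as conjectured in \cite{BGM18}, by using the birational geometry of surfaces.
We know of no such result in higher genus.

We prove the following, with arbitrary mutations allowed.
\begin{itemize}
\item For the Toda lattice of period $N$, whose spectral curve has genus $N-1$, the cluster modular group is generated by the time evolution and the rotation of the quiver (theorem \ref{thm:toda}).
\item For every Goncharov--Kenyon system of positive genus, the group acts faithfully on the cokernel of the exchange matrix (corollary \ref{cor:faithful}), and the additions on the Jacobian obtained in \cite{GR22} account for a subgroup of finite index (theorem \ref{thm:dimer}).
\end{itemize}
Our main tools are Fock's theta function formula \cite{Fock15} and the upper bounds of Berenstein, Fomin and Zelevinsky \cite{BFZ05}.
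The idea of working up to codimension two with one seed and its neighbors comes from \cite{BFZ05,GHK15}.

We now fix notation, following \cite{FZ07}.
A quiver on $n$ vertices is encoded by the skew-symmetric matrix $B=(b_{ij})$, where $b_{ij}=\sharp\{i\to j\}-\sharp\{j\to i\}$.
Put $[a]_+=\max(a,0)$.
The mutation $\mu_k$ changes the signs of the $k$-th row and column of $B$ and adds $[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+$ to the other entries.
It acts on a cluster $\bx$ without coefficients, and on a tuple $\by$ of independent variables, by
\begin{align}
x_k'=\frac{\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[-b_{ik}]_+}}{x_k},\qquad
y_k'=y_k^{-1},\qquad
y_j'=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}
\label{eq:mut}
\end{align}
and $x_j'=x_j$, where $j\neq k$.

A \emph{mutation loop} is a sequence of mutations and relabelings which takes $B$ to itself.
It defines an automorphism $\gamma$ of the field $\Q(\bx)$, and of the semifield $\Q_{\rm sf}(\by)$ of subtraction-free expressions, by sending the initial variables to the final ones.
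Either automorphism determines the other, and a cluster determines its exchange matrix \cite{Nakanishi21}.
These automorphisms form the \emph{cluster modular group} $\Gamma$ \cite{FG09}.

We shall also use coefficients $c_1,\ldots,c_n$ in a tropical semifield $\P$.
Then every cluster variable has the form
\begin{align}
x=(\mbox{element of $\P$})\cdot\prod_ix_i^{a_i}\cdot F(\hat y_1,\ldots,\hat y_n),\qquad
\hat y_j=c_j\prod_ix_i^{b_{ij}},
\label{eq:sep}
\end{align}
where the $g$-vector $(a_i)$ and the subtraction-free polynomial $F$ do not depend on the coefficients, and the $\hat y_j$ mutate like the $y_j$ \cite{FZ07}.

Put $M=\Z^n/B\Z^n$ and $K=\ker B=\Hom(M,\Z)$.
By (\ref{eq:sep}), $x$ is homogeneous for the natural $M$-grading, and its \emph{class} $[x]\in M$ is the image of $(a_i)$.
The group $\Gamma$ acts on $M$ by $\gamma[x]=[\gamma x]$.
For $v\in K$ put $\deg_vx=\sum v_ia_i$, and for a seed $\Sigma$ put $v_\Sigma=(\deg_vx_{j;\Sigma})_j$.
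Induction with (\ref{eq:mut}) gives
\begin{align}
B_\Sigma v_\Sigma=0,\qquad \by_\Sigma^{v_\Sigma}=\by^v,
\label{eq:casimir}
\end{align}
where $\by^v=\prod y_j^{v_j}$.
The action dual to that on $M$ is $\gamma^*v=(\deg_v\gamma x_j)_j$.
It satisfies $\deg_v\gamma x=\deg_{\gamma^*v}x$ and $\gamma(\by^{\gamma^*v})=\by^v$.
For the quivers of graphs on the torus $\delta=(1,\ldots,1)$ lies in $K$.
We write $\deg=\deg_\delta$, which is the ordinary total degree, and $q=\by^\delta$.

Section \ref{sec:TL} recalls how the Toda lattice becomes a mutation loop.
Section \ref{sec:theta} attaches divisors to cluster variables and proves that an initial variable is characterized by its divisor.
Section \ref{sec:main} contains the main theorem, and section \ref{sec:concl} some final comments.
Appendix \ref{app} treats general Goncharov--Kenyon systems.

\section{A mutation loop obtained from the periodic discrete Toda lattice}
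\label{sec:TL}
The results of this section are known.
We start from the mutation loop attached to a cycle, which is given in \cite[\S3]{ILP19} for triangular grids and in \cite[\S7]{GS18} in general; see also \cite{MOT23}.

\begin{proposition}\label{prop:cycle}
Let $N\geq2$, and let vertices $\langle i\rangle$, $i\in\Z/N\Z$, span an oriented cycle $\langle i+1\rangle\to\langle i\rangle$ (with no arrows if $N=2$).
Suppose that for every other vertex $j$ there are integers $m_{ij}$ with $b_{\langle i\rangle j}=m_{ij}-m_{i-1,j}$ and $\min_im_{ij}=0$.
Mutate at $\langle1\rangle,\ldots,\langle N\rangle$, interchange the labels $\langle N-1\rangle$ and $\langle N\rangle$, and mutate at $\langle N-2\rangle,\ldots,\langle1\rangle$.
This is a mutation loop $r$ with $r^2=1$.
It fixes the $x_j$, and
\begin{align}
r(x_{\langle i\rangle})=x_{\langle i\rangle}\sum_{k\in\Z/N\Z}\frac{\prod_jx_j^{m_{kj}}}{x_{\langle k\rangle}x_{\langle k+1\rangle}},\qquad
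r(y_{\langle i\rangle})=\frac{y_{\langle i\rangle}}{Z_iZ_{i-1}},\qquad
r(y_j)=y_j\prod_iZ_i^{m_{ij}},
\label{eq:cycle}
\end{align}
where $Z_i=y_{\langle i\rangle}F_{i-1}/F_i$ and $F_i=1+\sum_{k=0}^{N-2}y_{\langle i\rangle}y_{\langle i-1\rangle}\cdots y_{\langle i-k\rangle}$.
\qed
\end{proposition}

The discrete Toda lattice of period $N$ \cite{HTI93} is the birational map defined by
\begin{align}
\bar I_i+\bar V_{i-1}=I_i+V_i,\qquad
\bar I_i\bar V_i=I_{i+1}V_i\qquad(i\in\Z/N\Z)
\label{eq:toda}
\end{align}
and $\prod\bar I_i=\prod I_i$.
Put
\begin{align}
y_{2i-1}=V_i/I_i,\qquad y_{2i}=I_{i+1}/V_i.
\label{eq:yIV}
\end{align}
The only relation among these $2N$ ratios is $q=1$.
Together with the conserved quantity $\sum(I_i+V_i)$ they determine a generic state.

Let the \emph{Toda quiver} $Q_N$ have vertices $k\in\Z/2N\Z$, two arrows $k\to k+1$ and one arrow $k+2\to k$ for every $k$.
For $N=2$ the single arrows cancel in pairs.
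Proposition \ref{prop:cycle} applies to $\langle i\rangle=2i-1$, with $m_{i,2i}=2$ and all other $m_{ij}$ zero.
Let $r$ be the resulting loop, let $\rho$ be the rotation $x_k\mapsto x_{k+1}$, $y_k\mapsto y_{k+1}$, and put
\begin{align*}
\chi=r\rho.
\end{align*}
The difference $F_i-y_{2i-1}F_{i-1}=1-\prod_ky_{2k-1}$ does not depend on $i$.
Hence $F_i+y_{2i-3}F_{i-2}=(1+y_{2i-1})F_{i-1}$, which shows that
\begin{align*}
\bar I_i=\frac{V_i}{Z_i}=I_i\frac{F_i}{F_{i-1}},\qquad \bar V_i=I_{i+1}Z_i
\end{align*}
is the required solution of (\ref{eq:toda}).
Therefore $\bar y_{2i-1}=y_{2i}Z_i^2=r(y_{2i})$ and $\bar y_{2i}=y_{2i+1}/(Z_{i+1}Z_i)=r(y_{2i+1})$.
We record this as follows.

\begin{proposition}\label{prop:toda}
In the variables (\ref{eq:yIV}), the time evolution of the discrete Toda lattice of period $N$ is the restriction of the mutation loop $\chi$ to $q=1$.
\qed
\end{proposition}

\begin{remark}
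For $N=2$ and $V_1=0$ the formulas become $\bar y_3=y_4y_3^2(1+y_3)^{-2}$ and $\bar y_4=y_3^{-1}$.
This is a mutation of the quiver $3\rightrightarrows4$ of type $A^{(1)}_1$ followed by the interchange of the labels.
It is the $y$-variable form of the connection found in \cite{Nobe16}.
\end{remark}

\section{Seed mutations and theta divisors}
\label{sec:theta}
Let $G$ be a bipartite graph on the torus which is minimal in the sense of \cite{GK13}.
Let $B$ be the exchange matrix of the dual quiver, whose vertices are the $n$ faces of $G$ and whose arrows run clockwise around the black vertices.
Given edge weights, the \emph{face weight} $Y_j$ is the product of the weights of the sides crossed by arrows leaving $j$, divided by the product over the other sides of $j$.
We have $\prod Y_j=1$ and $B\delta=0$.

The spectral curve is defined by the Kasteleyn determinant, whose coefficients are, up to sign, the partition functions of the perfect matchings in each homology class.
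Its points at infinity are labeled by the zigzag paths of $G$, and the two zigzag paths through an edge label different points.
Let the Newton polygon have $g$ interior and $n_\infty$ boundary lattice points.
Then the generic curve has genus $g$ and $n_\infty$ points at infinity, and \cite{GK13}
\begin{align}
n=2g+n_\infty-2,\qquad {\rm rank}\,B=2g.
\label{eq:count}
\end{align}
\emph{We assume $g\geq1$ from now on.}

Let $\Omega$ be a small ball of dimension $g+n_\infty-3$ which parametrizes generic spectral curves, with labeled points at infinity, up to rescaling of the two spectral parameters.
Let $\J\to\Omega$ be the family of their Jacobians.
It is a quotient of $\Omega\times\C^g$ and has dimension $n-1$.
Denote the Riemann theta function by $\theta(z)$ and the prime form by $E$.

Fock \cite{Fock15} inverted the map from face weights to spectral data in the following way (see also \cite{BCT23}).
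Let the face $j$ have $2l$ sides, and let $\alpha_1,\beta_1,\ldots,\alpha_l,\beta_l$ be the zigzag paths passing its successive corners, the $\alpha_m$ at the white ones.
Number them so that arrows enter $j$ through the sides $(\alpha_{m+1},\beta_m)$.
The discrete Abel map gives sections $p_1,\ldots,p_n$ of $\J$ such that $p_i=p_j+\beta-\alpha$ whenever the face $i$ meets $j$ along the side $(\alpha,\beta)$.
We fix holomorphic lifts of the $p_i$ to $\C^g$.
Then the face weights with the spectral data given by a point of $\J$ are
\begin{align}
Y_j=-\prod_{m=1}^l\frac{S_j(\alpha_{m+1},\beta_m)}{S_j(\alpha_m,\beta_m)},\qquad
S_j(\alpha,\beta)=\frac{\theta(z+p_j+\beta-\alpha)}{E(\alpha,\beta)}.
\label{eq:fock}
\end{align}
The sign is the product of the Kasteleyn sign $(-1)^{l+1}$ and a factor $(-1)^l$ due to the antisymmetry of $E$.

Let $\Theta_i\subset\J$ be the divisor $\theta(z+p_i)=0$.
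It is reduced and irreducible, as is its intersection with each fiber.
We need three consequences of (\ref{eq:fock}).
\begin{itemize}
\item[(a)] The form $\omega=d\log Y_1\wedge\cdots\wedge d\log Y_{n-1}$ on $\J$ is not identically zero.
\item[(b)] $\dv Y_j=\sum_ib_{ij}\Theta_i$ and $\sum_ib_{ij}p_i=0$.
\item[(c)] $Y_j$ is holomorphic and equal to $-1$ at a general point of $\Theta_j$.
\end{itemize}
Statement (a) holds because (\ref{eq:fock}) inverts the spectral map, and (b) is read off from the formula.
For (c), recall that no nonzero translation preserves the theta divisor.
Since $g\geq1$ and $\alpha\neq\beta$ on each side, no factor of (\ref{eq:fock}) vanishes identically on $\Theta_j$.
When $\theta(z+p_j)=0$, the trisecant identity \cite{Fay73} reads $S_j(\alpha,\beta)S_j(\alpha',\beta')=S_j(\alpha,\beta')S_j(\alpha',\beta)$.
Thus $S_j$ is a function of $\alpha$ times a function of $\beta$, and the product in (\ref{eq:fock}) equals $1$.

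\begin{lemma}\label{lem:omega}
After shrinking $\Omega$, the form $\omega$ is holomorphic and nowhere zero.
The divisors $\Theta_1,\ldots,\Theta_n$ are distinct, and $1+Y_k$ has a simple zero along $\Theta_k$.
\end{lemma}

(Proof)\qquad
Let $s$ be a local equation of $\Theta_k$ at a general point.
By (c), $1+Y_k=sh$ with $h$ holomorphic.
If $\phi$ is a wedge product of forms $d\log Y_j$, then $s\phi$ and $ds\wedge\phi$ are holomorphic near this point.
Up to sign, $\omega$ is the wedge product of any $n-1$ of the $d\log Y_j$.
Choose them to include $d\log Y_k=(h\,ds+s\,dh)/Y_k$.
It follows that $\omega$ has no pole along any $\Theta_k$, so it is holomorphic on $\J$.

Divide $\omega$ by the product of $dz_1\wedge\cdots\wedge dz_g$ and a volume form of $\Omega$.
The quotient is a holomorphic function on $\J$, hence constant on the compact fibers.
By (a) it has no zero once $\Omega$ is shrunk.

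If $h=sh_1$ with $h_1$ holomorphic, then $dY_k=s(2h_1\,ds+s\,dh_1)$, and $\omega$ vanishes on $\Theta_k$.
If $\Theta_k=\Theta_l$ with $k\neq l$, then also $1+Y_l=sh'$, and
\begin{align*}
dY_k\wedge dY_l=s\left(ds\wedge(h\,dh'-h'\,dh)+s\,dh\wedge dh'\right).
\end{align*}
Since $n\geq3$, we may include both differentials among the factors of $\omega$, and again $\omega$ vanishes on $\Theta_k$.
Neither case can occur.
\qed

In the rest of this section we use the coefficients $c_1,\ldots,c_n$ in $\P={\rm Trop}(c_1,\ldots,c_{n-1})$, where $c_n=(c_1\cdots c_{n-1})^{-1}$.
The exchange relation becomes $x_kx_k'=P_k$, where $P_k$ is $1+\hat y_k$ times a Laurent monomial and does not involve $x_k$.
Define functions on $\widetilde\J=\Omega\times\C^g\times(\C^\times)^n$ by
\begin{align}
x_i=u_i\,\theta(z+p_i),\qquad c_j=Y_j\prod_ix_i^{-b_{ij}},
\label{eq:subst}
\end{align}
where $u_1,\ldots,u_n$ are the coordinates of $(\C^\times)^n$.
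By (b) the $c_j$ are holomorphic and nowhere zero.
Their product is $1$, and $\hat y_j=Y_j$.

\begin{lemma}\label{lem:chart}
At a general point of $\widetilde\J$ over $\Theta_k$, the functions $x_k'$, $x_i$ $(i\neq k)$ and $c_j$ $(j<n)$ are holomorphic and nonzero, and they form a system of local coordinates.
\end{lemma}

(Proof)\qquad
By lemma \ref{lem:omega}, the $x_i$ with $i\neq k$ do not vanish at the point, while $x_k$ and $P_k$ both have simple zeros.
This gives the first assertion.
Since $\omega$ has top degree on $\Omega\times\C^g$, we have
\begin{align*}
\bigwedge_id\log x_i\wedge\bigwedge_{j<n}d\log c_j
=\bigwedge_id\log x_i\wedge\omega
=\bigwedge_id\log u_i\wedge\omega,
\end{align*}
which is a nowhere vanishing volume form.
Replacing $x_k$ by $x_k'=P_k/x_k$ only changes the sign of the left-hand side.
\qed

In particular, (\ref{eq:subst}) embeds the ambient field into the field of meromorphic functions on $\widetilde\J$.
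For a cluster variable $x$ written as in (\ref{eq:sep}), put
\begin{align*}
D(x)=\sum_ia_i\Theta_i+\dv F(Y_1,\ldots,Y_n),\qquad p(x)=\sum_ia_ip_i.
\end{align*}
The divisor of $x$ on $\widetilde\J$ is the pull-back of $D(x)$.
By (b), the section $p(x)$ of $\J$ depends only on $[x]$, and it does so additively.

\begin{proposition}\label{prop:effective}
For every cluster variable $x$, the divisor $D(x)$ is effective and $\deg x\geq0$.
If $\deg x=1$, then on a general fiber $D(x)$ is the divisor $\theta(z+p(x))=0$.
\end{proposition}

(Proof)\qquad
The Laurent phenomenon in the initial seed shows that $x$ is holomorphic away from the $\Theta_k$.
The Laurent phenomenon in the seed mutated at $k$, combined with lemma \ref{lem:chart}, shows that $x$ has no pole along $\Theta_k$.
So $D(x)$ is effective.
On a general fiber it is linearly equivalent to $\sum a_i\Theta_i$, hence algebraically equivalent to $\deg x$ times the ample theta divisor.
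This forces $\deg x\geq0$.
If $\deg x=1$, then by the theorem of the square $\sum a_i\Theta_i$ is linearly equivalent to the divisor $\theta(z+p(x))=0$, which is the only effective divisor in its class.
\qed

We recall three facts on the extended exchange matrix $\widetilde B_\Sigma$, whose columns are the exponent vectors of the $\hat y_{j;\Sigma}$ \cite[Lemmas 3.1 and 3.2, Corollary 1.7]{BFZ05}.
Its rank is invariant under mutation.
If its columns are pairwise linearly independent, then the exchange binomials of $\Sigma$ are pairwise coprime.
If this coprimality holds in every seed, then an element which is a Laurent polynomial over $\Z\P$ in one cluster and in the $n$ adjacent clusters is so in every cluster.
Our matrix $\widetilde B_\Sigma$ does not have full rank, so the independence of its columns in pairs needs a proof.

\begin{lemma}\label{lem:coprime}
In every seed $\Sigma$, the columns of $\widetilde B_\Sigma$ are pairwise linearly independent.
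\end{lemma}

(Proof)\qquad
The kernel of the initial matrix is spanned by $\delta$.
By (\ref{eq:casimir}) and the invariance of the rank, the kernel of $\widetilde B_\Sigma$ is spanned by the nonzero vector $\delta_\Sigma=(d_1,\ldots,d_n)$.
It suffices to show that this vector has at least three nonzero entries.
All its entries are nonnegative by proposition \ref{prop:effective}.
Suppose that it is supported in $\{i,j\}$, with $d_j>0$.
Then $B_\Sigma\delta_\Sigma=0$ gives $b_{ij;\Sigma}d_i=0$.
Mutation at $j$ therefore produces a cluster variable of degree $[b_{ij;\Sigma}]_+d_i-d_j<0$, contrary to proposition \ref{prop:effective}.
\qed

\begin{theorem}\label{thm:rigid}
Let $x$ be a cluster variable obtained by any sequence of mutations.
If $\deg x=1$ and $p(x)=p_k$, then $x=x_k$.
\end{theorem}

(Proof)\qquad
By proposition \ref{prop:effective}, the function $x$ vanishes over $\Theta_k$.
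Write $x$ as a Laurent polynomial in $x_k'$, $x_i$ $(i\neq k)$ and $c_j$ $(j<n)$.
By lemma \ref{lem:chart}, this Laurent polynomial vanishes on a nonempty open subset of the hypersurface $1+\hat y_k=0$.
The exponent vector of $\hat y_k$ is primitive because of the factor $c_k$, so $1+\hat y_k$ is irreducible and divides $x$.
Hence
\begin{align*}
f=x/x_k=xx_k'/P_k
\end{align*}
is a Laurent polynomial in the cluster $\mu_k(\bx)$.
It is also one in $\bx$ and in $\mu_j(\bx)$ for $j\neq k$, because these clusters contain $x_k$.
By lemma \ref{lem:coprime} and the facts recalled above, $f$ is a Laurent polynomial in every cluster.

In a cluster containing $x$, the equation $x=x_kf$ factorizes a unit of the Laurent polynomial ring.
So $x_k$ is a Laurent monomial in every such cluster.
Fix one of them.
If the monomial involved a cluster variable other than $x$, mutation at that variable would give a cluster which contains $x$ and in which $x_k$ is not a monomial.
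Thus $x_k=cx^m$ with $c\in\P$.
Comparing degrees gives $m=1$.
Setting all $c_j=1$, we obtain $x=x_k$ in the cluster algebra without coefficients.
\qed

\begin{corollary}\label{cor:faithful}
The group $\Gamma$ acts faithfully on $M$, and its action on $K$ has finite kernel.
\end{corollary}

(Proof)\qquad
If $[\gamma x_k]=[x_k]$ for all $k$, then $\gamma x_k=x_k$ for all $k$ by theorem \ref{thm:rigid}.
Only finitely many automorphisms of $M$ act trivially on $\Hom(M,\Z)$.
\qed

\section{From cluster algebra to discrete Toda lattice via theta divisors}
\label{sec:main}
We first check that section \ref{sec:theta} applies to $Q_N$.
The quiver dual to the honeycomb graph is the lattice $\Z e_1\oplus\Z e_2$ with arrows in the directions $e_1$, $e_2$ and $e_3=-e_1-e_2$.
Its quotient by the kernel of the homomorphism to $\Z/2N\Z$ given by $e_1,e_2\mapsto1$ is $Q_N$.
The corresponding quotient $G_N$ of the honeycomb is minimal, since the zigzag paths of the honeycomb follow straight lines.

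A zigzag path alternates between the edges dual to two of the three directions.
The vectors $e_1+e_2$, $e_1+e_3$ and $e_2+e_3$ are mapped to $2$, $-1$ and $-1$, so the numbers of zigzag paths of the three kinds are $2$, $1$ and $1$.
By (\ref{eq:count}) we have $n_\infty=4$, $g=N-1$ and ${\rm rank}\,K=2$.
The edges dual to $e_3$ are translates of one another, and all of them lie on the same two zigzag paths.
Therefore
\begin{align}
\mathcal S:=p_{k+2}-p_k\qquad\mbox{and}\qquad\mathcal T:=p_{2i}-p_{2i-1}
\label{eq:ST}
\end{align}
do not depend on $k$ and $i$.

Define the \emph{tau functions} by
\begin{align*}
\tau_i^t=\chi^t(x_{2i-1})\qquad(i\in\Z/N\Z,\ t\in\Z).
\end{align*}
Since $\chi(x_{2i-1})=x_{2i}$, the cluster $\chi^t(\bx)$ consists of the $\tau_i^t$ and the $\tau_i^{t+1}$.

\begin{theorem}\label{thm:toda}
Let $N\geq2$, and consider the cluster algebra of the Toda quiver $Q_N$.
\begin{enumerate}
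\item[(i)] The cluster variables of degree one are exactly the $\tau_i^t$.
On a general Jacobian the divisor of $\tau_i^t$ is $\theta\left(z+p_1+(i-1)\mathcal S+t\mathcal T\right)=0$.
\item[(ii)] Every element of $\Gamma$ is of the form $\chi^t\rho^k$ for unique $t\in\Z$ and $k\in\Z/2N\Z$.
Thus the quiver of a seed is isomorphic to $Q_N$ if and only if, up to relabeling, the seed is reached from the initial one by the Toda time evolution.
\item[(iii)] $\Gamma=\left\langle r,\rho\ \middle|\ r^2=\rho^{2N}=1,\ r\rho^2=\rho^2r\right\rangle\cong W(A^{(1)}_1)\rtimes\Z/2N\Z$, where $\rho$ interchanges the two simple reflections $r$ and $\rho r\rho^{-1}$.
\end{enumerate}
\end{theorem}

(Proof)\qquad
(i) By (\ref{eq:cycle}), one of the terms of $\chi(x_{2i})=r(x_{2i+1})$ is $x_{2i}^2/x_{2i-1}$.
Hence $\chi$ acts on $M$ by
\begin{align}
\chi[x_{2i-1}]=[x_{2i}],\qquad\chi[x_{2i}]=2[x_{2i}]-[x_{2i-1}].
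\label{eq:chiM}
\end{align}
By (\ref{eq:ST}) and linearity, every cluster variable $x$ satisfies
\begin{align*}
\deg\chi x=\deg x,\qquad p(\chi x)=p(x)+(\deg x)\,\mathcal T.
\end{align*}
So $\tau_i^t$ has degree one, and proposition \ref{prop:effective} gives its divisor.
Conversely, let $\deg x=1$.
Then $p(x)=\sum a_kp_k$ with $\sum a_k=1$, and (\ref{eq:ST}) gives $p(x)=p_{2i-1}+t\mathcal T$ for some $i$ and $t$.
Theorem \ref{thm:rigid} applied to $\chi^{-t}x$ yields $x=\tau_i^t$.

(ii) Let $v_k=0$ for odd $k$ and $v_k=1$ for even $k$.
Then $\delta$ and $v$ form a basis of $K$.
By (\ref{eq:chiM}) we have $\chi^*\delta=\delta$ and $\chi^*v=v+\delta$, so $\deg_v\tau_i^t=t$.

Let $\gamma\in\Gamma$ and write $\gamma^*\delta=a\delta+a'v$.
For every $t\in\Z$, the entries of
\begin{align*}
(\gamma\chi^t)^*\delta=(a+ta')\delta+a'v
\end{align*}
are degrees of cluster variables, hence nonnegative.
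This forces $a'=0$, and $a=1$ because $\gamma^*$ is invertible.
Thus the $\gamma x_k$ have degree one, and by (i) they are tau functions.

Since $\delta$ and $\gamma^*v$ again form a basis of $K$, we have $\gamma^*v\in\pm v+\Z\delta$.
So the numbers $\deg_v\gamma x_k$ take two consecutive values, say $t$ and $t+1$.
There are only $2N$ tau functions at these two times.
Hence $\gamma(\bx)$ and $\chi^t(\bx)$ coincide as sets, and $\chi^{-t}\gamma$ permutes the initial cluster.
As a cluster determines its exchange matrix, this permutation is an automorphism of $Q_N$.
It preserves the oriented cycle of double arrows, so it is a power of $\rho$.
The expression is unique because $\deg_v$ distinguishes the sets $\chi^t(\bx)$.

(iii) The relations hold in $\Gamma$ by proposition \ref{prop:cycle}.
In the group they define, $\rho^2$ is central and the quotient by it is infinite dihedral, with translations generated by $r\rho$.
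Every element of that group is therefore of the form $(r\rho)^t\rho^k$, and by (ii) the group maps bijectively onto $\Gamma$.
The presentation is that of the stated semidirect product.
\qed

For $N=2$ the group is also determined by \cite{Mizuno26}.
The time evolution $\chi$ and the lattice shift $\rho^2$ act on $q=1$ as additions on the Jacobian \cite{Iwao08,Nobe13,ILP16}.
We thus obtain the geometric interpretation of \cite{Nobe16} for all periods and for smooth spectral curves.

\begin{corollary}
The elements $\chi$ and $\rho^2$ generate a subgroup $\Z\times\Z/N\Z$ of index two in $\Gamma$.
Up to the relabeling $\rho$, every mutation loop of $Q_N$ acts on the phase space $q=1$ as an addition on the Jacobian of the spectral curve.
\qed
\end{corollary}

\section{Concluding remarks}
\label{sec:concl}
We showed that the time evolution of the periodic discrete Toda lattice, together with the rotation, exhausts the mutation loops of its quiver.
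The proof does not follow the intermediate quivers of a loop, which in general have no description by graphs on the torus.
It uses instead the divisors of the cluster variables, which exist in every seed.
The inequality $\deg x\geq0$ also shows that the quivers of section \ref{sec:theta} have no reddening sequence, since such a sequence would produce cluster variables of degree $-1$.

Two questions remain.
We have not classified the cluster variables of degree other than one.
For a general Newton polygon, the appendix determines $\Gamma$ only up to finite index.

\appendix
\section{Cluster modular groups of dimer models}
\label{app}
Let $G$ be any graph as in section \ref{sec:theta}.
We use the following result of George and Ramassamy \cite{GR22}, which extends \cite{GI19}.
Consider the sequences of spider moves, contractions and insertions of $2$-valent vertices, geometric $R$-matrix moves and isotopies which take $G$ to itself.
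They preserve the spectral curve.
Those which also preserve the labels of the points at infinity act on $\J$ by adding divisors of degree zero supported at infinity, and these additions form an abelian group of rank $n_\infty-3$.

A spider move acts on face weights as a mutation \cite{GK13}.
A geometric $R$-matrix move along a closed chain of hexagons acts by (\ref{eq:cycle}) \cite{ILP19}, where $m_{ij}$ counts the ends of the edge between the hexagons $i$ and $i+1$ which lie on the face $j$.
In both cases the formulas fix $q$.

On a torus some of the neighboring faces may coincide.
To be sure that these local formulas are those of mutations of $B$, we must exclude cancellation among the four arrows at a quadrilateral, and we must verify $\min_im_{ij}=0$ for a chain.
If either failed, then (\ref{eq:mut}), or (\ref{eq:cycle}) with normalized exponents, would give a cluster variable of class $-[x_k]$ or of class $[x_j]-[x_k]$ with $j\neq k$.
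The first has negative degree.
For the second, $D(x)$ would be effective and algebraically trivial on a general fiber, hence zero there, and this would force $\Theta_j=\Theta_k$.
Proposition \ref{prop:effective} and lemma \ref{lem:omega} rule out both.

Thus the label-preserving sequences define a subgroup $\Lambda\subset\Gamma$ which fixes $q$ and acts on $q=1$ by additions.

\begin{lemma}\label{lem:trop}
Let $\nu:\Q_{\rm sf}(\by)\to(\Z,\min,+)$ be a homomorphism of semifields with $\nu(q)=0$.
Then the set $\{\nu\circ\lambda\mid\lambda\in\Lambda\}$ is finite.
\end{lemma}

(Proof)\qquad
Each corner of the Newton polygon is the homology class of exactly one perfect matching, and these matchings $D_1,\ldots,D_s$ cover all edges of $G$ \cite{Broomhead12,GK13}.
Since $\nu(q)=0$, we can take integral powers of a variable $\varepsilon$ as edge weights in such a way that $Y_j=\varepsilon^{\nu(y_j)}$.
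Apply the moves which make up $\lambda$.
The new edge weights are rational in $\varepsilon$ and positive for $\varepsilon>0$, and the new weight of the face $j$ has order $\nu(\lambda y_j)$ at $\varepsilon=0$.

The spectral curve has not changed.
So, after we rescale the weights at one vertex of $G$, the partition functions have not changed either.
Hence there is a constant $C$, independent of $\lambda$, such that the weight of every perfect matching has order at least $-C$ and that of every $D_i$ has order at most $C$.

Let $\partial j$ be the alternating sum of the sides of the face $j$.
No face is adjacent to itself, because $p_i\neq p_j$ across each edge.
So $D_1+\cdots+D_s\pm\partial j$ is an $s$-regular bipartite multigraph, and by K\"onig's theorem it is a sum of $s$ perfect matchings.
This gives $|\nu(\lambda y_j)|\leq2sC$.
\qed

\begin{theorem}\label{thm:dimer}
Let $G$ be a minimal bipartite graph on the torus whose Newton polygon has an interior lattice point.
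Then every element of $\Gamma$ fixes $q$, and $\Lambda$ has finite index in $\Gamma$.
Moreover, $\Gamma$ has a subgroup of finite index which is isomorphic to $\Z^{n_\infty-3}$ and acts on $q=1$ by additions on the Jacobian.
\end{theorem}

(Proof)\qquad
\emph{Step 1: the action of $\Lambda$ on $K$.}
Put $L=\Hom(K/\Z\delta,\Z)$, a lattice of rank $n_\infty-3$ by (\ref{eq:count}).
Let $\Gamma'$ be the group of all $\lambda\in\Gamma$ such that
\begin{align*}
\lambda^*v=v+\ell_\lambda(v)\,\delta\qquad(v\in K)
\end{align*}
for some $\ell_\lambda\in L$.
The homomorphism $\ell:\Gamma'\to L$ has finite kernel by corollary \ref{cor:faithful}.

For $v\in K$, the function $\prod Y_j^{v_j}$ has no zeros or poles by (b).
It is therefore constant on the fibers of $\J$ and invariant under additions.
So $\by^{\lambda^*v}=\by^v$ holds on $q=1$ for $\lambda\in\Lambda$, which shows $\Lambda\subset\Gamma'$.
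Since $\Lambda$ has an abelian quotient of rank $n_\infty-3$, its image $\ell(\Lambda)$ has finite index in $L$.
Hence $\Lambda$ has finite index in $\Gamma'$.
Being an extension of $\Z^{n_\infty-3}$ by a finite normal subgroup, $\Lambda$ contains $\Z^{n_\infty-3}$ with finite index.

\emph{Step 2: invariance of $q$.}
Let $\gamma\in\Gamma$ and $v=\gamma^*\delta$.
By proposition \ref{prop:effective}, the vector $(\gamma\lambda^m)^*\delta=v+m\ell_\lambda(v)\delta$ is nonnegative for all $\lambda\in\Lambda$ and $m\in\Z$.
So $\ell_\lambda(v)=0$ for all $\lambda\in\Lambda$, and $v$ is a multiple of $\delta$ by step 1.
It is primitive and nonnegative, so $v=\delta$ and $\gamma(q)=q$.
It follows that $\Gamma'$ is the kernel of the action of $\Gamma$ on $L$.
It remains to show that this kernel has finite index.

\emph{Step 3: reduction to a stabilizer.}
Let $X$ be the set of all $\gamma x_k$ with $\gamma\in\Gamma$ and $1\leq k\leq n$.
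Its elements have degree one by step 2.
They have distinct classes: if $[x]=[\gamma x_k]$, then $\gamma^{-1}x=x_k$ by theorem \ref{thm:rigid}.
Hence the map sending $x\in X$ to the linear form $v\mapsto\deg_vx$ has finite fibers.
Its values lie in a coset of $L$ in $\Hom(K,\Z)$, on which $\lambda\in\Gamma'$ acts by adding $\ell_\lambda$.
So $X$ consists of finitely many $\Gamma'$-orbits.
Let $\Gamma_1$ be the stabilizer of $x_1$.
Then $\Gamma'\Gamma_1$ has finite index in $\Gamma$, and it suffices to prove that $\Gamma_1$ acts on $L$ through a finite group.

\emph{Step 4: an invariant height.}
For cluster variables $x$ and $x'$ without coefficients, let $d_x(x')$ be the order of the pole in $x$ of the expansion of $x'$ in a cluster containing $x$.
Cao and Li \cite{CL20} proved that this number does not depend on the cluster and is at least $-1$.
The function $-d_x$ extends to a homomorphism $\Q_{\rm sf}(\bx)\to(\Z,\min,+)$, and $d_{\gamma x}\circ\gamma=d_x$.
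For $\lambda\in\Gamma'$ put
\begin{align*}
w_\lambda=\frac{\lambda(x_1)\,\lambda^{-1}(x_1)}{x_1^2},\qquad H(\lambda)=\sup_{x\in X}d_x(w_\lambda).
\end{align*}

We claim that $H(\lambda)$ is finite.
All the degrees $\deg_vw_\lambda$ vanish, so the class of $w_\lambda$ is torsion.
By (\ref{eq:sep}), a positive power of $w_\lambda$ equals $\phi(\hat y)$ for some $\phi\in\Q_{\rm sf}(\by)$.
The homomorphism $\nu_x:\psi\mapsto-d_x(\psi(\hat y))$ satisfies $\nu_x(q)=0$ and $\nu_{\gamma x}=\nu_x\circ\gamma^{-1}$.
As $X$ consists of finitely many $\Lambda$-orbits, lemma \ref{lem:trop} shows that $\{\nu_x\mid x\in X\}$ is finite.
This proves the claim.

Suppose next that $H(\lambda)\leq C$.
Since $d_{x_k}(\lambda^{-1}x_1)\geq-1$ and $d_{x_k}(x_1)\leq0$, we get $d_{x_k}(\lambda x_1)\leq C+1$ for all $k$.
So the exponents of each monomial in the initial expansion of $\lambda x_1$ are at least $-C-1$, and their sum is $1$.
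This leaves finitely many possibilities for $[\lambda x_1]$, and hence for $\ell_\lambda$.

Finally, let $\gamma\in\Gamma_1$.
Then $w_{\gamma\lambda\gamma^{-1}}=\gamma(w_\lambda)$ and $\gamma X=X$, so $H(\gamma\lambda\gamma^{-1})=H(\lambda)$.
Since $\ell_{\gamma\lambda\gamma^{-1}}=\ell_\lambda\circ\gamma^*$, every $\ell_\lambda$ has a finite $\Gamma_1$-orbit.
These elements span $L\otimes\Q$, so $\Gamma_1$ acts on $L$ through a finite group.
\qed

\end{document}
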